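# Urysohn width under positive $(n-2)$-intermediate curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold of dimension $n\ge3$ whose $(n-2)$-intermediate curvature is at least one. We show that if $M$ is covered by $N$ unit balls, then its Urysohn $(n-3)$-width is at most $2+48\sqrt n\,\log(33N)$. More generally, we estimate the width of maps to $\ell^\infty_N$ on compact subsets of complete manifolds. Up to the logarithm, this gives the estimate suggested by a question of Xu. Under an additional lower bound on the Ricci curvature we obtain a bound depending only on $n$, without any noncollapsing assumption. The proof uses graphs of prescribed mean curvature converging to cylinders over $\mu$-bubbles, and it works in every dimension.

## 1. Introduction

Brendle, Hirsch and Johne [4] introduced the *$m$-intermediate curvature*
$$\mathcal C_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q),$$
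where $e_1,\dots,e_n$ is an orthonormal frame. It interpolates between Ricci and scalar curvature. Recall that the *Urysohn width* $\operatorname{UW}_d(X)$ is the infimum of all $D$ such that $X$ maps continuously to a simplicial complex of dimension at most $d$ with fibers of diameter at most $D$. In [16], Xu raised the following question.

**Question 1.1.** Does a complete $n$-manifold with $\mathcal C_m\ge1$ have finite Urysohn $(m-1)$-width?

*Remark 1.2.* For $m=1$ this is the Bonnet–Myers theorem. For $m=n-1$ it is a conjecture of Gromov, recently proved by OpenAI [12]. For $m=2$, Xu gave a positive answer for simply connected manifolds with $n\le5$ and counterexamples for $n\ge6$. He also constructed metrics with $\mathcal C_m>0$ on $S^{n-m}\times T^m$ when $n(m-2)>m^2-2$, and their universal covers are counterexamples as well. Thus for $n\ge8$ the only remaining case is $m=n-2$.

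Topological obstructions to $\mathcal C_{n-2}>0$ have been obtained in dimensions $n\le7$ from weighted minimal slicings and $\mu$-bubbles, see [4, 7, 11]. A different route to width bounds, due to Antonelli [1], passes through volume growth and assumes a lower Ricci bound together with noncollapsing.

We prove a width estimate for $m=n-2$ which holds in all dimensions and needs no other curvature assumption.

**Theorem 1.3.** *Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ with $\mathcal C_{n-2}\ge1$, and let $X\subseteq M$ be compact. Let $\Phi\colon M\to\mathbb R^N$ have $1$-Lipschitz coordinates, and set*
$$\ell=8\sqrt n\,\log(33N).$$
*Then there is a continuous map $\Phi'$ from $X$ to the $(n-3)$-skeleton of the cubical lattice with vertex set $\ell\mathbb Z^N$ such that $\|\Phi'-\Phi\|_\infty\le3\ell$ on $X$.*

**Corollary 1.4.** *Let $M$ and $X$ be as above. If $X$ is covered by $N$ balls of radius $\rho$, then*
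$$\operatorname{UW}_{n-3}(X)\le2\rho+48\sqrt n\,\log(33N).$$

For instance, the $(n-3)$-widths of the finite covers of a closed manifold with $\mathcal C_{n-2}>0$ grow at most logarithmically in the degree. It is also enough to control the covering numbers locally, which leads to the following uniform bound.

**Corollary 1.5.** *Let $M$ and $X$ be as above. If in addition $\operatorname{Ric}\ge-10^{-7}n^{-2}$, then $\operatorname{UW}_{n-3}(X)\le5200\,n^{3/2}$.*

*Example 1.6.* Let $T_R^d$ be the flat cubical torus of side $R$. For $n\ge4$, the product $S^3\times T_R^{n-3}$ has $\mathcal C_{n-2}\ge2$ and its $(n-4)$-width grows linearly in $R$, whereas $\log N=O(\log R)$. So the index $n-3$ cannot be lowered. Similarly, $S^2\times T_R^{n-2}$ shows that it is not enough to assume $\mathcal C_{n-2}\ge0$ and $\operatorname{scal}\ge2$.

These results fall short of a full answer to Question 1.1 in two respects. We do not remove the factor $\log N$, and on a non-compact manifold we only treat compact subsets.

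Several ideas in the proof come from OpenAI's work on scalar curvature [12, 13]: enlarging the metric by graphs while preserving a weighted measure, summing the losses by a telescoping trace, and narrowing the remaining bands near the singular set of a separating hypersurface. There, errors are absorbed with the help of second fundamental form terms. In our situation these terms are needed for the Gauss equation, as in [4], so we use different graph equations which do not rely on them. This is the origin of the logarithm.

We also do not cut the manifold along hypersurfaces. Instead we obtain product structures in the limit from the generic uniqueness of Gromov's $\mu$-bubbles [9]. Singularities are handled with a superharmonic function that blows up along them, an idea used in [2, 3, 5].

Section 2 fixes the setup, and Section 3 states the two analytic principles. In Section 4 we deduce the width estimates from them. The principles are proved in Sections 5 and 6.

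## 2. Systems of bands

We fix $n\ge3$. Closed manifolds need not be connected or orientable.

**Definition 2.1.** Let $X$ be a compact metrizable space.

1. A *band* in $X$ is a pair $(A^-,A^+)$ of disjoint closed subsets. A point lies *inside* the band if it belongs to neither of them. A band is *narrowed* by enlarging $A^-$ and $A^+$.
2. A *system* is a finite list of bands $(A_j^-,A_j^+)$. A point is *crowded* if it lies inside at least $n-2$ of them.
3. A system is *separable* if there are continuous functions $t_j\colon X\to[-1,1]$, with $t_j=\pm1$ on $A_j^\pm$, no $n-2$ of which have a common zero.

For a function $a$, we abbreviate the band $(\{a\le-c\},\{a\ge c\})$ by $\{|a|<c\}$.

**Lemma 2.2.**

1. *If a narrowing of a system is separable, then so is the system.*
2. *If a closed set $Z$ contains all crowded points and the system restricted to $Z$ is separable, then so is the system.*
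3. *For a separable system, the $t_j$ can be chosen such that at each point at most $n-3$ of them lie in $(-1,1)$.*

*Proof.* Part (1) is clear. For (2), extend $t_j$ from $Z\cup A_j^-\cup A_j^+$ by Tietze's theorem. A common zero of $n-2$ of the extensions would be crowded and hence lie in $Z$. For (3), multiply the $t_j$ by a large constant, truncate at $\pm1$, and use compactness. ∎

**Definition 2.3.** For a metric $g$ and a smooth function $w$, we set
$$s_g=\operatorname{scal}_g-2\max\{0,\sec_g^{\max}\},\qquad s_{g,w}=s_g-2\Delta w-|dw|^2,$$
where $\sec_g^{\max}(x)$ is the largest sectional curvature at $x$.

The condition $\mathcal C_{n-2}\ge1$ says that $\operatorname{scal}-2\sec^{\max}\ge2$. Since $\operatorname{scal}\le n(n-1)\sec^{\max}$, it forces $\sec^{\max}>0$, and so it implies $s_g\ge2$.

Integration by parts shows that, for compactly supported $\varphi$,
$$\int 4|d\varphi|^2+s_g\varphi^2\ \ge\ \int s_{g,w}\,\varphi^2. \tag{2.1}$$

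## 3. The stretching and separation principles

The first principle makes given functions vary arbitrarily slowly. The cost in curvature does not depend on how slowly.

**Theorem 3.1 (Stretching).** *Let $(M,g)$ be a closed $n$-manifold and let $w,f_1,\dots,f_N$ be smooth functions with*
$$|df_j|\le\lambda:=\frac1{4\sqrt n\,\log(33N)}.$$
*For every $K>0$ there are a metric $g'\ge g$ and smooth functions $w',v_1,\dots,v_N$ such that*
$$|v_j-f_j|\le1,\qquad|dv_j|_{g'}\le1/K,\qquad s_{g',w'}\ge s_{g,w}-\tfrac34.$$

The second principle says that sufficiently wide bands can be separated.

**Theorem 3.2 (Separation).** *Let $(M,g)$ be a closed $n$-manifold, let $m\ge1$, and let $w,q,a_1,\dots,a_m$ be smooth functions. Consider the system of bands $\{|a_j|<3\}$. If*

- *$q\ge0$, and $q$ vanishes at all crowded points,*
- *$s_{g,w}+q\ge1$,*
- *$|da_j|\le10^{-m}/8$ for all $j$,*

*then the system is separable.*

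The proofs are given in Sections 5 and 6.

## 4. Width estimates

*Proof of Theorem 1.3.* Note that $\lambda=2/\ell$. Choose an integer $i_0$ with $\Phi_j/\ell+i_0\ge5$ on $X$ for all $j$. For large $R$, the function
$$\max\bigl\{0,\ \min\{\Phi_j/\ell+i_0,\ R-\operatorname{dist}(\cdot,X)/\ell\}\bigr\}$$
is $1/\ell$-Lipschitz, has compact support, and equals $\Phi_j/\ell+i_0$ on $X$. Smoothing it gives a compactly supported $f_j$ with $|df_j|\le\lambda$ and $|f_j-\Phi_j/\ell-i_0|\le1$ on $X$.

Embed a neighborhood of the supports isometrically into a closed manifold, and extend the $f_j$ by zero. On this manifold, choose a smooth $q\ge0$ which vanishes on the supports and satisfies $s_g+q\ge2$. Theorem 3.1 with $w=0$ yields $g'$, $w'$ and $v_j$ with $s_{g',w'}+q\ge1$.

For each $j$ and each integer $i$ with $2\le i\le\max f_j+1$, set
$$a_{ji}=9\bigl(v_j-i-\tfrac12\bigr).$$
Inside the band $\{|a_{ji}|<3\}$ we have $f_j>1$, so $q=0$ there. The number of these bands does not depend on $K$. Hence Theorem 3.2 applies once $K$ is large.

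Let $t_{ji}$ be as in Lemma 2.2(3), and define
$$v_j'=2+\sum_i\tfrac12(1+t_{ji}).$$
At each point, at most $n-3$ of the numbers $v_j'$ are not integers. On $X$ we have $v_j\ge3$, and $v_j\in[i,i+1)$ implies $v_j'\in[i,i+1]$. Therefore $|v_j'-i_0-\Phi_j/\ell|\le3$ on $X$, and we take $\Phi_j'=\ell(v_j'-i_0)$. ∎

*Proof of Corollary 1.4.* Let $\Phi_j$ be the distance to the center $x_j$ of the $j$-th ball. Suppose that $\Phi'(x)=\Phi'(y)$, and choose $j$ with $d(x,x_j)\le\rho$. Then $d(y,x_j)\le\rho+6\ell$, so $d(x,y)\le2\rho+6\ell$. ∎

*Proof of Corollary 1.5.* Set $\rho=1300\,n^{3/2}$, so that $\operatorname{Ric}\ge-(n-1)\rho^{-2}$. Choose a maximal $\rho$-separated subset of $X$. By the Bishop–Gromov inequality, a closed ball of radius $10\rho$ contains at most $41^ne^{20.5n}\le e^{25n}$ of its points. We can therefore color these points with $N\le e^{25n}$ colors such that points of the same color are more than $10\rho$ apart.

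Let $\Phi_j$ be the distance to the $j$-th color class. Then $6\ell\le48\sqrt n\cdot27n<\rho$.

Pull back under $\Phi'$ a sufficiently fine open cover of the skeleton of multiplicity at most $n-2$. On each resulting set, every $\Phi_j$ varies by less than $\rho$. So each such set lies within distance $2\rho$ of a single color class, and it splits into disjoint open sets of diameter at most $4\rho$. The cover by these pieces still has multiplicity at most $n-2$. The map to its nerve shows that $\operatorname{UW}_{n-3}(X)\le4\rho$. ∎

## 5. Proof of the stretching principle

Given $(M,g,w)$ and a smooth function $u$, we write
$$W=\sqrt{1+|du|^2},\qquad\xi=\nabla u/W,\qquad\mathcal H(u)=\operatorname{div}\xi+dw(\xi).$$
We identify $M$ with the graph of $u$ in $M\times\mathbb R$, and we equip it with
$$g'=g+du^2,\qquad w'=w-\log W.$$
Then $|du|_{g'}<1$, and the inverse metrics satisfy
$$(g')^{-1}=g^{-1}-\xi\otimes\xi. \tag{5.1}$$

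The following lemma combines a weighted form of the Schoen–Yau identity [14] with the Gauss equation for sectional curvature.

**Lemma 5.1.** *With $h=\mathcal H(u)$, we have*
$$s_{g',w'}\ge s_{g,w}+h^2+2\,dh(\xi)+|d\log W|_{g'}^2.$$

*Proof.* Let $\omega=1/W$, and let $\nu=(\xi,-\omega)$ be the unit normal of the graph. Denote by $A$ and $H$ its second fundamental form and mean curvature, so that $h=H+\partial_\nu w$.

Vertical translations preserve $h$. The field $-\partial_z$ has normal component $\omega$, and the derivative of $h$ along its tangential component is $-\omega\,dh(\xi)$. The variation formula for the mean curvature therefore gives
$$\Delta'\omega+\langle dw,d\omega\rangle_{g'}+\bigl(|A|^2+\operatorname{Ric}(\nu,\nu)-\nabla^2w(\nu,\nu)\bigr)\omega=-\omega\,dh(\xi). \tag{5.2}$$
We also have
$$\begin{aligned}\operatorname{scal}_{g'}&=\operatorname{scal}_g-2\operatorname{Ric}(\nu,\nu)+H^2-|A|^2,\\ \Delta'w&=\Delta w-\nabla^2w(\nu,\nu)-H\partial_\nu w,\\ |dw|_{g'}^2&=|dw|^2-(\partial_\nu w)^2.\end{aligned}$$
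Combining these four identities, we obtain
$$\operatorname{scal}_{g'}-2\Delta'w'-|dw'|^2_{g'}=\operatorname{scal}_g-2\Delta w-|dw|^2+|A|^2+h^2+2\,dh(\xi)+|d\log W|_{g'}^2.$$
The sectional curvatures of $M\times\mathbb R$ are at most $\max\{0,\sec_g^{\max}\}$. By the Gauss equation, those of the graph exceed this bound by at most $|A|^2/2$. This proves the lemma. ∎

**Lemma 5.2.** *Let $M$ be closed. Let $F(x,z)$ be smooth with $F_z>0$, and suppose that $zF>0$ for large $|z|$. Then the equation $\mathcal H(u)=F(x,u)$ has a smooth solution.*

*Proof.* We use the continuity method as in [13], with right-hand sides $\tau F+(1-\tau)z$ for $\tau\in[0,1]$. The maximum principle bounds $|u|$ and shows that the linearization is invertible.

At a minimum of $\omega$, equation (5.2) bounds $dh(\xi)$ from above. For the right-hand side $F$ we have
$$dh(\xi)=d_xF(\xi)+F_z|du|^2/W, \tag{5.3}$$
and likewise along the homotopy. This bounds $|du|$. The equations are then uniformly elliptic, and the higher estimates follow from [8, Chapters 6 and 13]. ∎

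*Proof of Theorem 3.1.* Set $L=2\log(33N)$ and $\varepsilon=\lambda/N$. The solution of
$$T'=L\sqrt{\varepsilon^2+T^2}+\frac{T^2}{4\lambda},\qquad T(0)=0,$$
reaches $16\lambda$ within time $L^{-1}\operatorname{arsinh}(16N)\le\frac12$, and it blows up within a further time $\frac14$. We truncate the right-hand side smoothly at a large value. This gives a smooth odd function $T\colon\mathbb R\to\mathbb R$, with $T(1)$ as large as we wish, such that
$$0<T'\le L(\varepsilon+|T|)+\frac{T^2}{4\lambda}. \tag{5.4}$$

Starting from $(g_0,w_0)=(g,w)$, we construct $(g_j,w_j)$ inductively. Working with $(g_{j-1},w_{j-1})$, choose $T$ with $T(1)>\max|\mathcal H(Kf_j)|$ and solve
$$\mathcal H(u_j)=T(u_j/K-f_j).$$
Let $(g_j,w_j)$ be the data on the graph of $u_j$, and set $v_j=u_j/K$.

At a maximum of $u_j-Kf_j$ we have $\mathcal H(u_j)\le\mathcal H(Kf_j)<T(1)$. Together with the same argument at a minimum, this gives $|v_j-f_j|\le1$. Moreover, $|dv_j|\le1/K$ in $g_j$ and in all later metrics.

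Let $\xi_j$ be the vector field of the $j$-th step, and let $\theta_j=|\xi_j|_g$ be its length in the original metric. Then $\theta_j\le1$. Taking the $g$-trace of (5.1) and summing over $j$ gives $\sum_j\theta_j^2\le n$. By Lemma 5.1, (5.3) and (5.4),
$$\begin{aligned}s_{g_j,w_j}-s_{g_{j-1},w_{j-1}}&\ge T^2-2T'\lambda\theta_j\\&\ge\tfrac12T^2-2L\lambda\theta_j|T|-2L\lambda\varepsilon\\&\ge-2L^2\lambda^2\theta_j^2-2L\lambda\varepsilon.\end{aligned}$$
The total loss is at most $2nL^2\lambda^2+2L\lambda^2\le3nL^2\lambda^2=\frac34$. ∎

## 6. Proof of the separation principle

We treat the bands one at a time, replacing each by a nearly cylindrical region whose length tends to infinity with a parameter $k$. If $n-2$ of these regions kept intersecting, we would obtain the product of a surface with $\mathbb R^{n-2}$ in the limit. Such a product has $s_g\le0$, which will lead to a contradiction.

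Throughout this section, constants are independent of $k$, and we freely discard finitely many values of $k$.

### 6.1. Tame families

**Definition 6.1.** A *family* is a sequence $(M_k,g_k)$ of closed $n$-manifolds together with a finite list of smooth functions on them, called *fields*. We require the following, uniformly in $k$:

1. The injectivity radius is bounded below. The curvature and the fields are bounded together with all their derivatives.
2. $\operatorname{vol}B_t(x)\le C(1+t)^C$ for all $x$ and $t$.

A *limit* of the family is a smooth pointed Cheeger–Gromov limit along a sequence $k\to\infty$, with its limiting fields. An *isomorphism* of limits is an isometry preserving the fields. It need not preserve base points. The family is *tame* if it has only countably many limits up to isomorphism.

Every sequence of base points has a subsequence along which a limit exists. Limits are connected and complete, and they satisfy (1) and (2).

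**Lemma 6.2.** *Let $U$ be a field of a family. Suppose that $-4\Delta+s_g-U\ge b$ as quadratic forms, for a constant $b>0$. Then one can add a field $w$ with $s_{g,w}\ge U+b/2$ such that, on every limit, $w$ is determined by the metric and by $U$.*

*Proof.* On the bounded set of curvature tensors that occur, approximate $s_g$ by a smooth $O(n)$-invariant function of the curvature tensor. This gives a function $V$, determined by $g$ and $U$ and bounded with all derivatives, such that
$$s_g-U-\tfrac34b\le V\le s_g-U-\tfrac12b.$$
Since $-4\Delta+V\ge b/4$, the equation $(-4\Delta+V)\psi=1$ has a positive solution on $M_k$. At a minimum of $\psi$ we have $V\psi\ge1$, so $\psi\ge1/\sup V$.

Let $\eta=e^{-\delta d(x,\cdot)}$ with $4\delta^2=b/8$. Then
$$\int\eta^2\psi=\int4|d(\eta\psi)|^2+V\eta^2\psi^2-4|d\eta|^2\psi^2\ \ge\ \frac b8\int\eta^2\psi^2.$$
Polynomial volume growth bounds $\int\eta^2$, and hence also $\int\eta^2\psi^2$, uniformly in $x$ and $k$. Elliptic estimates now bound $\psi$ with all its derivatives.

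On a limit, the same inequality applied to a difference of solutions shows that there is only one bounded solution. Finally, $w=2\log\psi$ satisfies $s_{g,w}=s_g-V+1/\psi\ge U+b/2$. ∎

### 6.2. Minimizing boundaries

Let $Y$ be a member or a limit of a family with a field $w$, and let $F$ be a bounded function on $Y\times\mathbb R$. A set $E\subset Y\times\mathbb R$ of locally finite perimeter is an *$F$-minimizer* if compactly supported changes do not decrease the $\mu$-bubble functional
$$\int_{\partial^*E}e^w+\int_EFe^w.$$
We identify sets that differ by a null set.

Suppose that $\mathcal H(u)=F(x,u)$ and $F_z\ge0$. Then the subgraph of $u$ is an $F$-minimizer. This follows from the divergence theorem for the unit vector field $(-\xi,1/W)$, whose weighted divergence at $(x,z)$ is $-F(x,u(x))$.

**Lemma 6.3.** *Let $F_c$ be bounded functions on $Y\times\mathbb R$, indexed by an interval, such that $\inf(F_{c'}-F_c)>0$ whenever $c'>c$. Then, for all but countably many $c$, there is at most one $F_c$-minimizer.*

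*Proof.* Let $E$ and $E'$ be minimizers for $c<c'$, and let $\delta=\inf(F_{c'}-F_c)$. Set $D_t=(E'\setminus E)\cap B_t$ and $v(t)=\int_{D_t}e^w$.

Compare $E$ with $E\cup D_t$ and $E'$ with $E'\setminus D_t$, and add the two inequalities. By submodularity of the perimeter, $\delta v(t)\le2v'(t)$ for almost every $t$. Since $v$ grows at most polynomially, it vanishes. Thus $E'\subseteq E$.

Fix a finite measure $\mu$ equivalent to the volume. To a parameter with two distinct minimizers $E_1,E_2$, assign the non-empty interval $\bigl(\mu(E_1\cap E_2),\mu(E_1\cup E_2)\bigr)$. By the inclusion just proved, different parameters receive disjoint intervals. ∎

Now let $E_k\subset M_k\times\mathbb R$ be $F_k$-minimizers with smooth boundaries $\Gamma_k$, where the $F_k$ are uniformly bounded with all derivatives. We use the following standard facts on almost minimizing boundaries, see [15] and [10, Part III].

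- The area of $\Gamma_k\cap B_t(x)$ is comparable to $t^n$ for $x\in\Gamma_k$ and small $t$.
- After centering at points of $\Gamma_k$ and passing to a subsequence, $E_k$ converges to a minimizer in some $Y\times\mathbb R$. The boundaries and their area measures converge as well.
- The singular set of the limiting boundary $\Gamma_\infty$ has Hausdorff dimension at most $n-7$, and it is empty for $n\le6$. Near regular points the convergence is smooth with multiplicity one.
- The same statements hold for blow-up sequences, whose limits are area minimizing boundaries in $\mathbb R^{n+1}$.

**Lemma 6.4.** *There are smooth functions $\Psi\ge1$ on the $\Gamma_k$ and constants $c_0,C>0$ with the following properties.*

1. *On $\Gamma_k$ we have $|d\Psi|\le C\Psi^{4/3}$ and $\Delta\Psi+\langle dw,d\Psi\rangle\le C-c_0\Psi^{5/3}$.*
2. *For each $P$, the second fundamental form and $\Psi$ are bounded with all derivatives on $\{\Psi\le P\}$.*
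3. *Suppose that $\Gamma_k\to\Gamma_\infty$ and $x_k\to x$. If $x$ is singular, then $\Psi(x_k)\to\infty$. Near regular points, $\Psi$ converges smoothly to a function determined by the subset $\Gamma_\infty$ of the Riemannian manifold $Y\times\mathbb R$.*

*Proof.* For $n\le6$ take $\Psi=1$. Let $n\ge7$, fix a small $r_0>0$, and consider the regularity scale
$$r(x)=\sup\{t\le r_0:\ |A|\le1/t\text{ on }\Gamma_k\cap B_t(x)\}.$$
It is $1$-Lipschitz for the ambient distance. It converges to the regularity scale of $\Gamma_\infty$, which is zero exactly at the singular points.

We first prove a volume estimate of the type established in [6]:
$$\operatorname{area}\bigl(\{r\le\delta\}\cap B_t(x)\bigr)\le C(\delta/t)^{13/2}\,t^n\qquad(\delta<t\le r_0). \tag{6.1}$$
Let $\alpha=n-13/2$. We claim that there is $\delta_0>0$ such that, for all small $t$, the set $\{r\le\delta_0t\}\cap B_t(x)$ is covered by balls centered on $\Gamma_k$ with radii $t_i\in[\delta_0t,t/2]$ and $\sum t_i^\alpha\le t^\alpha$.

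If not, we blow up a sequence of counterexamples with $t,\delta_0\to0$. The singular set of the limit has zero $\alpha$-dimensional measure. Its part in the closed unit ball is therefore covered by finitely many open balls with $\sum t_i^\alpha$ as small as we like. These balls yield the required cover for late members of the sequence, which proves the claim.

Iterating the claim, we cover $\{r\le\delta\}\cap B_t(x)$ by at most $(t/\delta)^\alpha$ balls with radii in $[\delta,\delta/\delta_0]$. This proves (6.1). Summing over dyadic $\delta$ gives
$$\int_{\Gamma_k\cap B_t(x)}r^{-6}\le Ct^{n-6}. \tag{6.2}$$

Let $\zeta$ be a cutoff function equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. Write $d=d(x,y)$ for the ambient distance and $\varrho=d^2+r(y)^2$. We define
$$\Psi(x)=1+\int_{\Gamma_k}\zeta(d)\,\varrho^{-(n-3)/2}\,r(y)^{-6}\,dy.$$
The ball $B_{r(x)/2}(x)$ contributes an amount comparable to $r(x)^{-3}$. Applying (6.2) on dyadic annuli outside this ball, we find that $\Psi$ is comparable to $r^{-3}$. In the same way, its ambient derivatives of order $p$ are bounded by $C_pr^{-3-p}$. This gives the gradient bound in (1) and, with elliptic estimates for $\Gamma_k$, part (2).

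Set $\Delta_w=\Delta+\langle dw,d\,\cdot\,\rangle$ on $\Gamma_k$, acting in the variable $x$. The mean curvature is bounded, so $\Delta_wd^2\ge2n-1$ for $d\le r_0$ if $r_0$ is small. Since $|\nabla d^2|^2\le4\varrho$, it follows that
$$\Delta_w\varrho^{-(n-3)/2}\le-\tfrac{n-3}2\,\varrho^{-(n-1)/2}.$$
The terms involving derivatives of $\zeta$ are bounded by (6.2). Keeping only the contribution of $B_{r(x)/2}(x)$ to the negative term, we get $\Delta_w\Psi\le C-cr^{-5}$ with $c>0$. This proves (1).

Finally, (6.1) makes $r^{-6}$ locally uniformly integrable. So the integral defining $\Psi$ converges at regular points to the same integral over $\Gamma_\infty$. Together with (2) and the comparison with $r^{-3}$, this proves (3). ∎

### 6.3. The induction

**Definition 6.5.** Let $0\le i\le m$. A *family of stage $i$* is a tame family with fields $q,\kappa,a_{i+1},\dots,a_m$, together with $1$-Lipschitz functions $u_1,\dots,u_i$ on each $M_k$. The $u_j$ are not counted as fields. The *system* on $M_k$ consists of the *treated* bands $\{|u_j|<k\}$ for $j\le i$ and the *untreated* bands $\{|a_j|<3\}$ for $j>i$. We require:

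- **(a)** $q\ge0$, and $q$ vanishes at all crowded points.
- **(b)** $\kappa$ is bounded below by a positive constant, and $|da_j|\le\kappa/4$ on $\{|a_j|\le3\}$.
- **(c)** For some $b>0$, we have $-4\Delta+s_g+q\ge10^{m-i}\kappa^2+2|d\log\kappa|^2+b$ as quadratic forms.
- **(d)** If the base points lie inside at least $p$ treated bands, then the limit is a Riemannian product $Y'\times\mathbb R^p$, and its fields are pulled back from $Y'$.

**Proposition 6.6.** *For every family of stage $i-1$ there is a family of stage $i$ such that, for all large $k$, separability of the new system implies separability of the old one.*

*Proof.* Set $B=10^{m-i}$. By Lemma 6.2 we may add a field $w$ with
$$s_{g,w}+q\ge10B\kappa^2+2|d\log\kappa|^2+b/2.$$
Since $w$ is determined on limits, tameness and (d) are preserved.

*Step 1: The graphs.* Let $\chi$ be a smooth odd function with $0\le\chi'\le1$ and $\chi=5/2$ on $[3,\infty)$. Then $\bar a=\chi(a_i)$ satisfies $|d\bar a|\le\kappa/4$ everywhere. Let $T$ be a smooth odd function on $\mathbb R$ with $0<T'\le1+T^2$. As $\pi/2<2$, we can make $T(2)$ as large as we wish.

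With $G(z)=4e^z/(39+e^z)$ and a parameter $c\in(0,\frac1{10})$, we set
$$F_k(x,z)=\kappa(x)\,T\bigl(G(z-2k)-G(-z-2k)+c-\bar a(x)\bigr).$$
These functions are uniformly bounded with all derivatives. By Lemma 5.2 there is a solution $u$ of $\mathcal H(u)=F_k(x,u)$ on $M_k$, and the maximum principle gives $|u|\le2k+C$. Let $\Gamma_k$ be its graph, with the data $(g',w')$.

We claim that $\pm u\ge2k$ on $\{\pm a_i\ge3\}$, provided that $T(2)$ is large. Let $a_i(x)\ge3$. There is a uniform small radius $r_1$ such that $\bar a\ge2.4$ on $B_{r_1}(x)$. The function $\phi=\sqrt{r_1^2-d(x,\cdot)^2}$ describes a geodesic hemisphere, so $|\mathcal H(\phi)|\le C_1$ with $C_1$ independent of $T$ and $k$. We fix $T$ such that $\kappa T(2)>C_1$ everywhere.

Since $\phi$ has infinite slope at the boundary, $u-\phi$ attains its minimum at an interior point $x'$. There we have $F_k(x',u(x'))\ge-C_1$. But $F_k(x',z)\le-\kappa T(2)$ for $z\le2k$. Hence $u(x)\ge u(x')>2k$. The other sign is analogous.

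We put $u_i=u$. By the claim, the band $\{|u_i|<k\}$ is a narrowing of $\{|a_i|<3\}$.

For $h=\mathcal H(u)=\kappa T$, formula (5.3) gives
$$h^2+2\,dh(\xi)\ \ge\ h^2+2h\,d\log\kappa(\xi)-\tfrac12(\kappa^2+h^2)\ \ge\ -2\bigl(d\log\kappa(\xi)\bigr)^2-\tfrac12\kappa^2.$$
By (5.1), the first term on the right is exactly the change of $2|d\log\kappa|^2$ when we pass from $g$ to $g'$. From now on all norms refer to $g'$. Lemma 5.1 yields
$$s_{g',w'}+q\ge9B\kappa^2+2|d\log\kappa|^2+|d\log W|^2+b/2. \tag{6.3}$$

*Step 2: Their limits.* Center at points of $\Gamma_k$ and pass to a subsequence along which $M_k$ converges to a limit $Y$. Since $|u|\le2k+C$, the limit of $F_k$ is, up to a vertical translation, one of the three functions
$$\kappa T(c-\bar a),\qquad\kappa T\bigl(G(z)+c-\bar a\bigr),\qquad\kappa T\bigl(-G(-z)+c-\bar a\bigr).$$
The first case occurs if the base points satisfy $|u_i|<k$.

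By tameness and Lemma 6.3, we can fix $c$ such that each of these functions has at most one minimizer, on every limit $Y$. This has two consequences.

First, up to isomorphism there are only countably many limits $\Gamma_\infty\subset Y\times\mathbb R$.

Second, $\Gamma_\infty$ is invariant under all automorphisms of $Y$, and in the first case also under vertical translations. Together with (d), this gives:

> $(*)$ If the base points lie inside at least $p$ of the bands $\{|u_j|<k\}$, $j\le i$, then $Y\times\mathbb R$ splits off a factor $\mathbb R^p$ whose translations preserve $\Gamma_\infty$ and all fields.

In this situation the singular set of $\Gamma_\infty$ has the form $S\times\mathbb R^p$. Here $S$ has Hausdorff dimension at most $n-7-p$, and it is empty if this number is negative. Hence, for any set $J$ of $n-2-p\ge1$ indices larger than $i$, the map $(a_j)_{j\in J}$ sends the singular set to a null set in $\mathbb R^J$.

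Only countably many null sets arise in this way. We fix $c_{i+1},\dots,c_m\in(-1,1)$ such that each tuple $(c_j)_{j\in J}$ avoids all the corresponding null sets.

*Step 3: Narrowing the untreated bands.* Let $\Psi$ be given by Lemma 6.4. For small $\tau,\sigma\in(0,\frac13)$, set $\Theta=1+\tau\Psi$ and
$$w''=w'+\tfrac12\log\Theta,\qquad\kappa'=3\kappa\,\Theta^{1/3},\qquad a_j'=2\Theta^\sigma(a_j-c_j)\quad(j>i).$$
A direct computation gives
$$s_{g',w''}=s_{g',w'}-\frac{\Delta\Theta+\langle dw,d\Theta\rangle}{\Theta}+\tfrac34|d\log\Theta|^2+\langle d\log W,d\log\Theta\rangle.$$
The last term is at least $-|d\log W|^2-\frac14|d\log\Theta|^2$. By (6.3) and Lemma 6.4(1),
$$s_{g',w''}+q\ge9B\kappa^2+2|d\log\kappa|^2+\tfrac12|d\log\Theta|^2+\frac\tau\Theta\bigl(c_0\Psi^{5/3}-C\bigr)+\frac b2. \tag{6.4}$$
On the other hand,
$$B\kappa'^2+2|d\log\kappa'|^2=9B\kappa^2+2|d\log\kappa|^2+\tfrac29|d\log\Theta|^2+\mathcal E,$$
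where $\mathcal E=9B\kappa^2(\Theta^{2/3}-1)+\frac43\langle d\log\kappa,d\log\Theta\rangle$. We have $\Theta^{2/3}-1\le\tau\Psi\Theta^{-1/3}$ and $\Theta^{2/3}\le1+(\tau\Psi)^{2/3}$. Therefore
$$\mathcal E\le C\frac\tau\Theta\bigl(\Psi^{4/3}+\tau^{2/3}\Psi^{5/3}\bigr)\le\frac\tau\Theta\bigl(c_0\Psi^{5/3}+C'\bigr)$$
for small $\tau$, with constants independent of $\tau$. Comparing with (6.4), we can fix $\tau$ so small that
$$s_{g',w''}+q\ge B\kappa'^2+2|d\log\kappa'|^2+b/4. \tag{6.5}$$

Next, Lemma 6.4(1) gives $|d\log\Theta|\le C\tau^{-1/3}\Theta^{1/3}$. We fix $\sigma$ so small that $3\sigma|d\log\Theta|\le\frac14\kappa\Theta^{1/3}$. The band $\{|a_j'|<3\}$ is a narrowing of $\{|a_j|<3\}$. On $\{|a_j'|\le3\}$ we have $|a_j|\le5/2$, and so
$$|da_j'|\le\tfrac12\kappa\Theta^\sigma+3\sigma|d\log\Theta|\le\kappa'/4. \tag{6.6}$$

Consider the narrowed system on $\Gamma_k$ defined by $u_1,\dots,u_i,a_{i+1}',\dots,a_m'$. We claim that there is $P$ such that $\Psi<P$ at all of its crowded points.

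Otherwise there are crowded points $x_k$, along a sequence $k\to\infty$, with $\Psi(x_k)\to\infty$. We may assume that they lie inside $p$ fixed treated bands and inside the untreated bands of a fixed set $J$, where $p+|J|=n-2$. By Lemma 6.4(3), they subconverge to a singular point $x$ of some $\Gamma_\infty$. In particular $p\le n-7$, so $J$ is not empty. For $j\in J$ we have $|a_j(x_k)-c_j|<\frac32\Theta(x_k)^{-\sigma}\to0$, so $a_j(x)=c_j$. This contradicts the choice of the $c_j$.

*Step 4: Restoring bounded geometry.* By Sard's theorem, we can choose $P'>P+3$ which is a regular value of $\Psi$ on the regular part of each of the countably many $\Gamma_\infty$. By compactness, for large $k$ the gradient of $\Psi$ on $\Gamma_k$ is uniformly bounded below wherever $\Psi$ is close to $P'$.

Let $\vartheta$ be a smooth non-increasing function with $\vartheta=1$ on $(-\infty,P+2]$, $\vartheta(P')=0$ and $\vartheta'(P')<0$. We define
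$$M_k'=\{(x,t)\in\Gamma_k\times\mathbb R:\ t^2=\vartheta(\Psi(x))\},$$
with the induced metric. This is a smooth double of $\{\Psi\le P'\}$. The projection to $\Gamma_k$ is $1$-Lipschitz, and over $\{\Psi\le P+2\}$ it consists of two isometric sheets.

Pull back $u_j$, $a_j'$ and $\kappa'$ to $M_k'$, and set $q'=q+\Lambda\chi_0(\Psi)$. Here $\chi_0$ is a cutoff function equal to $0$ on $(-\infty,P]$ and to $1$ on $[P+1,\infty)$, and $\Lambda$ is a large constant.

Lemma 6.4(2) and the choice of $P'$ give condition (1) of Definition 6.1. They also bound the volume of the part of $M_k'$ lying over any unit ball of $M_k\times\mathbb R$, which gives condition (2).

Every limit of the new family is a component of $\{t^2=\vartheta(\Psi)\}\subset\Gamma_\infty\times\mathbb R$, and its fields are determined by $\Gamma_\infty$ and the fields of $Y$. So the new family is tame, and (d) follows from $(*)$. Property (b) follows from (6.6). Property (a) holds because a new crowded point has $\Psi<P$ and projects to an old crowded point.

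For (c), choose smooth functions $\chi_1,\chi_2$ of $\Psi$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $\Psi\le P+1$ and $\chi_1=0$ for $\Psi\ge P+2$. Then
$$|d\varphi|^2=|d(\chi_1\varphi)|^2+|d(\chi_2\varphi)|^2-\bigl(|d\chi_1|^2+|d\chi_2|^2\bigr)\varphi^2.$$
Apply (2.1) and (6.5) to $\chi_1\varphi$ on each of the two sheets. The remaining terms are bounded below by $-C\int_{\{\Psi\ge P+1\}}\varphi^2$, and we absorb them by taking $\Lambda\ge C$. This proves (c) with $b/4$ in place of $b$.

Finally, suppose that the system on $M_k'$ is separable. Restricting to one sheet, we see that the narrowed system is separable on $\{\Psi\le P\}\subset\Gamma_k$. This set contains all its crowded points. By Lemma 2.2, the old system on $M_k\cong\Gamma_k$ is separable. ∎

*Proof of Theorem 3.2.* The constant sequence $M_k=M$ with $\kappa=10^{-m}/2$ is a family of stage $0$. Indeed, its limits are the components of $M$, and (c) follows from (2.1). Applying Proposition 6.6 $m$ times, we obtain a family of stage $m$. It suffices to show that its system is separable for infinitely many $k$.

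Assume that this fails, and consider the functions $u_j/k$ truncated at $\pm1$. For all large $k$, some $n-2$ of them have a common zero $x_k$. The $u_j$ are $1$-Lipschitz, so every point of $B_k(x_k)$ is crowded, and $q=0$ on this ball.

Let $Y$ be a limit with base points $x_k$. By (c),
$$\int_Y4|d\varphi|^2+s_g\varphi^2\ge b\int_Y\varphi^2$$
for all compactly supported $\varphi$. By (d), $Y=Y'\times\mathbb R^{n-2}$ for a surface $Y'$. If $K_{Y'}$ denotes its Gauss curvature, then
$$s_g=2K_{Y'}-2\max\{0,K_{Y'}\}\le0.$$
Since $Y$ is complete and has polynomial volume growth, the integral inequality extends to $\varphi=e^{-\delta d(x,\cdot)}$. It gives $4\delta^2\ge b$ for every $\delta>0$, a contradiction. ∎
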